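# Goeritz groups of connected sums in every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cho and Koda proved that the Goeritz group of a genus two Heegaard splitting of a non-prime 3-manifold is finitely presented. We extend their amalgam decomposition to the sum of any two strongly irreducible splittings. If both summands have genus at least two, the Goeritz group is never finitely generated. If one summand is a genus one splitting of a lens space and the other has distance at least four, it is finitely generated but not finitely presented. We also prove finite generation for every minimal genus splitting of a connected sum of lens spaces and copies of $S^2\times S^1$.

## 1. Introduction

Let $M=V\cup_\Sigma W$ be a Heegaard splitting of a closed oriented 3-manifold. Its *Goeritz group* $G(\Sigma)$ consists of the isotopy classes of orientation-preserving homeomorphisms preserving $V$ and $W$. We identify it with the subgroup of $\mathrm{Mod}(\Sigma)$ of classes that extend over both handlebodies.

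### Previous results

Cho and Koda [CK1] found finite presentations of $G(\Sigma)$ for all genus two splittings of non-prime manifolds. They later treated all reducible genus two splittings [CK2]. For reducible splittings of higher genus, finite generation is known for the double of a handlebody and in the following cases:

- the sum of a splitting of distance at least 4 and the genus one splitting of $S^2\times S^1$ (Cho–Koda–Seo [CKS]);
- one stabilization of a high distance splitting (Johnson [J2]);
- genus three splittings of a sum of two lens spaces (Chen–Zou [CZ]);
- splittings of $S^3$ (Freedman–Scharlemann [FS1] in genus three, and Iguchi's recent preprint [I2] in every genus).

Minsky asked when Goeritz groups are finitely generated or finitely presented [Go]. Whether they are always finitely generated is recorded as open in [El] (November 2026). Chen and Zou [CZ, §1] ask whether finite generation passes from two splittings to their connected sum. We answer the last two questions negatively.

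### New results

A *$V$-meridian* is an essential simple closed curve in $\Sigma$ bounding a disc in $V$. A *reducing curve* is a meridian of both $V$ and $W$. We call a splitting of positive genus *strongly irreducible* if

> **(SI)** every $V$-meridian has geometric intersection number at least 2 with every $W$-meridian.

In genus at least two this is the usual notion, since meridians meeting once produce a reducing curve. In genus one it says that $M$ is a lens space; as in [CK1], this excludes $S^3$ and $S^2\times S^1$. By the theorems of Haken and Waldhausen, (SI) implies that $M$ is irreducible and is not $S^3$.

An *eyeglass* [FS1] consists of a $V$-meridian $a$, a disjoint $W$-meridian $b$, and an embedded arc $\gamma$ joining them whose interior misses them. The curves are its *lenses* and $\gamma$ is its *bridge*. Let $d$ be the band sum of $a$ and $b$ along $\gamma$. The *eyeglass twist* is the product of Dehn twists
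$$t_d\,t_a^{-1}t_b^{-1}\in G(\Sigma);$$
see [Z, Lemma 2.5].

Let $\Sigma=\Sigma_1\#\Sigma_2$ be the sum of splittings $M_i=V_i\cup_{\Sigma_i}W_i$ of genus $g_i\ge1$, and put $G=G(\Sigma)$. The summing sphere meets $\Sigma$ in a curve $c$, which cuts $\Sigma$ into $X_1$ and $X_2$. Let $G_c\le G$ be the subgroup preserving $c$ and each of its sides. An eyeglass twist is

- an *$A$-twist* if its lenses are a $V_1$-meridian in $X_1$ and a $W_2$-meridian in $X_2$;
- a *$B$-twist* if its lenses are a $W_1$-meridian in $X_1$ and a $V_2$-meridian in $X_2$.

The bridge may cross $c$ many times. Put
$$G_A=\langle G_c,\ A\text{-twists}\rangle,\qquad G_B=\langle G_c,\ B\text{-twists}\rangle,\qquad G^+=\langle G_A,G_B\rangle .$$

**Theorem A.** *If $\Sigma_1$ and $\Sigma_2$ are strongly irreducible, then*
$$G^+=G_A*_{G_c}G_B .$$
*If no element of $G$ preserves $c$ and exchanges its sides, then $G=G^+$. Otherwise $[G:G^+]=2$ and $G=G_A*_{G_c}\mathrm{Stab}_G(c)$.*

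For $g_1=g_2=1$ these are the decompositions from which Cho and Koda obtain their presentations.

**Theorem B.** *Let $\Sigma_1,\Sigma_2$ be strongly irreducible, with $g_1\le g_2$.*

1. *If $g_1\ge2$, then $G$ is not finitely generated.*
2. *If $g_1=1$, then $G^+$ is generated by $G_c$ and $2g_2$ eyeglass twists. The group $G$ is finitely generated if and only if $G(\Sigma_2)$ is.*
3. *If $g_1=1<g_2$ and $G(\Sigma_2)$ is finite, then $G$ is not of type $FP_2$. In particular it is not finitely presented.*

Splittings of distance at least 4 exist in every genus at least two [He], and their Goeritz groups are finite [J1]. This gives the following.

**Corollary.** *Suppose each $\Sigma_i$ is either a genus one splitting of a lens space, or has genus at least two and distance at least 4. Then $G$ is as follows.*

| Genera | Goeritz group of $\Sigma_1\#\Sigma_2$ |
|---|---|
| $g_1=g_2=1$ | finitely presented [CK1] |
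| $1=g_1<g_2$ | finitely generated, not finitely presented |
| $2\le g_1\le g_2$ | not finitely generated |

Thus, for non-prime manifolds, finite presentability fails in every genus at least three, and finite generation fails in every genus at least four. To my knowledge, no Goeritz group was previously shown to lack either property.

The last theorem allows any number of summands.

**Theorem C.** *Let $\Sigma$ be a connected sum of finitely many genus one splittings of lens spaces or $S^2\times S^1$, and at most one further strongly irreducible splitting with finitely generated Goeritz group. Then $G(\Sigma)$ is finitely generated.*

By Haken's theorem, this covers every genus $n$ splitting of a sum of $n$ manifolds, each a lens space or $S^2\times S^1$. It also contains the case from [CKS] listed above. By [I1], the extra summand may be any strongly irreducible splitting of a hyperbolic manifold. We do not decide finite presentability for three or more summands.

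## 2. Preliminaries

**Pushing.** Cut $\Sigma$ along a simple closed curve $r$ and cap the two new boundary circles with discs. Push one disc around the complement of the other, allowing it to rotate. The resulting mapping classes form a *pushing group of $r$*. This group contains $t_r$. It is finitely generated, being a quotient of the fundamental group of the unit tangent bundle of a compact surface.

If $r$ bounds a disc in a handlebody or compression body, these pushes extend over it as slides of that disc. Hence the pushing groups of a reducing curve lie in $G$. An eyeglass twist lies in a pushing group of each of its lenses.

A class preserving $c$ and its sides extends over $V$ exactly when the two induced classes on the $\Sigma_i$ extend over the $V_i$. The same holds for $W$. The Birman exact sequence [FM, §4.2] therefore gives the following lemma; compare [CZ].

**Lemma 2.1.** *The natural map $G_c\to G(\Sigma_1)\times G(\Sigma_2)$ is onto. Its kernel is generated by the two pushing groups of $c$.* ∎

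Since $\pi_1V=\pi_1V_1*\pi_1V_2$, a $V$-meridian in $X_i$ is either parallel to $c$ or a $V_i$-meridian. The same holds for $W$.

**Uniqueness in Haken's theorem.** Call a system of disjoint essential spheres *aligned* if each sphere meets $\Sigma$ transversely in one essential circle. We use the following case of the main theorem of [FS2].

**Theorem (Freedman–Scharlemann).** *Two aligned systems that are isotopic in $M$ are related by a finite sequence of isotopies through aligned systems, bubble moves, and eyeglass twists (or their inverses) whose lenses miss the current system.*

All we need about a bubble move is that it requires a *stabilizing pair* disjoint from the current system. This is a $V$-meridian and a $W$-meridian meeting once.

**Lemma 2.2.** *Let $\mathbf P$ be aligned, put $\mathbf c=\mathbf P\cap\Sigma$, and suppose no stabilizing pair misses $\mathbf c$. Suppose $g\in G$ takes $\mathbf P$ to a system isotopic to it in $M$. Then $g$ lies in the subgroup generated by $\mathrm{Stab}_G(\mathbf c)$ and the eyeglass twists whose lenses miss $\mathbf c$.*

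*Proof.* Follow a sequence of moves from $\mathbf P$ to $g\mathbf P$. Suppose inductively that the current curve system is isotopic to $h\mathbf c$, with $h$ in the stated subgroup. An isotopy does not change its class, and no bubble move is available. An eyeglass move has the form $h\tau^{\pm1}h^{-1}$, where the lenses of $\tau$ miss $\mathbf c$. It replaces $h$ by $h\tau^{\pm1}$. At the end, $h^{-1}g$ stabilizes $\mathbf c$. ∎

## 3. Proof of Theorem A

In this section both summands satisfy (SI).

**Lemma 3.1.** *$G$ is generated by $\mathrm{Stab}_G(c)$, the $A$-twists and the $B$-twists.*

*Proof.* Both $M_i$ are irreducible, so an innermost disc argument shows that every essential sphere in $M$ is isotopic to the summing sphere. By (SI), no stabilizing pair misses $c$. Thus Lemma 2.2 applies to every $g\in G$.

Consider an eyeglass whose lenses miss $c$. If a lens is parallel to $c$, the twist stabilizes $c$. Otherwise (SI) puts the lenses on opposite sides of $c$, and we have an $A$-twist or a $B$-twist. ∎

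### Two types of reducing curve

Regard $\Sigma_i$ as $X_i$ with its boundary collapsed to a point. An essential arc $\delta\subset X_i$ then closes up to an essential simple closed curve $\hat\delta\subset\Sigma_i$. Call $\delta$ a *$V_i$-wave* if $\hat\delta$ is a $V_i$-meridian. Define *$W_i$-waves* in the same way.

Let $z$ be a reducing curve not isotopic to $c$, in minimal position with $c$. By (SI) it meets $c$. Its arcs spell an alternating cyclic word in $\pi_1V_1*\pi_1V_2$ representing the identity. Some letter must be trivial, so $z$ contains a $V_1$-wave or a $V_2$-wave. Likewise it contains a $W_1$-wave or a $W_2$-wave.

It cannot contain both a $V_i$-wave and a $W_i$-wave for the same $i$, since their closures would have intersection number at most one. So exactly one of the following holds.

- **Type A:** $z$ has a $V_1$-wave and a $W_2$-wave, and no waves of the other two kinds.
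- **Type B:** $z$ has a $W_1$-wave and a $V_2$-wave, and no waves of the other two kinds.

This generalizes the claim in the proof of [CK1, Lemma 3.2]. Write $\mathcal Z_A$ and $\mathcal Z_B$ for the two sets of isotopy classes. Both are $G_c$-invariant.

### A planar cover

Put
$$F_1=\pi_1V_1,\qquad F_2=\pi_1W_2,\qquad \Phi=F_1*F_2 .$$
Let $\widetilde\Sigma$ be the cover associated with the kernel of the natural surjection $\pi_1\Sigma\to\Phi$. The lifts of $c$ are circles $c_e$, indexed by the edges $e$ of the Bass–Serre tree $T$ of $F_1*F_2$. They cut $\widetilde\Sigma$ into pieces $\widetilde X_u$, indexed by the vertices $u$.

Each piece is the boundary of the universal cover of $V_1$ or $W_2$, with open discs removed. It is therefore planar. The pieces are glued in the pattern of a tree, so $\widetilde\Sigma$ is planar too.

An essential arc in $X_1$ or $X_2$ lifts to an arc with both ends on one circle $c_e$ exactly when it is a $V_1$-wave or a $W_2$-wave. Hence:

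> **(3.1)** Each lift of a type B curve is a properly embedded line following a geodesic of $T$. It crosses each $c_e$ at most once.

Let $E_A$ be the subgroup generated by the $A$-twists. It is normalized by $G_c$, so $G_A=E_AG_c$.

The three curves defining an $A$-twist are trivial in $\Phi$. So the twist acts trivially on $\Phi$, up to conjugation. It lifts to a product of twists about a locally finite family of disjoint circles in $\widetilde\Sigma$. These circles separate, by planarity. Hence:

> **(3.2)** Every element of $E_A$ has a lift acting trivially on $H_1(\widetilde\Sigma)$.

An element of $E_A$ also acts trivially on $\Phi^{ab}=H_1(V_1)\oplus H_1(W_2)$. So if it preserves $c$, it cannot exchange the sides, and it lies in $G_c$.

**Lemma 3.2.** *Let $m$ be a meridian of a handlebody $H$, and let $w\subset\partial H$ be a simple closed curve meeting $m$ transversely in at most three points. Suppose a lift of $m$ to the universal cover $\widetilde H$ meets at most one component of the preimage of $w$. Then some meridian of $H$ meets $w$ at most once.*

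*Proof.* We may assume $|m\cap w|\ge2$. Then a component $\tilde w$ of the preimage meets a lift of $m$ twice. The lifts of $m$ are disjoint separating circles in $\partial\widetilde H$, and their dual graph is a tree. So some subarc of $\tilde w$ has both ends on the same side of one lift, and interior disjoint from all lifts. It projects to an embedded arc $\sigma\subset w$.

Surgery on $m$ along $\sigma$ gives simple closed curves $m_1,m_2$ that cobound a pair of pants with $m$. Both lift to closed curves, so both are null-homotopic in $H$. At least one is essential in $\partial H$, because $m$ is. That one is a meridian, and
$$|m_1\cap w|+|m_2\cap w|=|m\cap w|-2\le1.\qquad∎$$

**Proposition 3.3.** *Every element of $G_A\setminus G_c$ maps $\{c\}\cup\mathcal Z_B$ into $\mathcal Z_A$.*

*Proof.* Since $G_A=E_AG_c$, it suffices to prove this for $g^{-1}$, where $g\in E_A\setminus G_c$. The reducing curves $g^{\pm1}c$ are not isotopic to $c$, and they lift to closed curves. By (3.1) they have type A.

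Let $z\in\mathcal Z_B$ and put $c'=gc$. Then $z\ne c'$, so $g^{-1}z$ has a type. Suppose for a contradiction that it has type B.

Put $c,c',z$ pairwise in minimal position, with no triple points. Take a lift $\tilde g$ as in (3.2) and set $c'_e=\tilde g(c_e)$. Let $\ell$ be any lift of $z$. Applying (3.1) to $z$ and to $g^{-1}z$, we see that $\ell$ crosses each $c_e$ and each $c'_e$ at most once. Since $c_e$ and $c'_e$ are homologous,
$$\ell\text{ meets }c'_e\iff \ell\text{ meets }c_e. \tag{3.3}$$

Fix an edge $e$. Since $c'$ meets $c$, the circle $c'_e$ traces a closed edge path of positive length in $T$. Let $u$ be a vertex of this path farthest from the midpoint of $e$. Let $f$ be the edge at $u$ pointing towards that midpoint; possibly $f=e$. The path enters and leaves $u$ through $f$. So $c'_e$ contains an arc $\tilde\delta\subset\widetilde X_u$ with both ends on $c_f$.

Assume $\widetilde X_u$ covers $X_1$. The other case is identical, with $W_2,V_2$ in place of $V_1,W_1$. Then $\tilde\delta$ projects to a $V_1$-wave $\delta$. Since $z$ has type B, it contains a $W_1$-wave $\omega$.

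Suppose a lift $\tilde\omega$ meets $\tilde\delta$, and let $\ell$ be the lift of $z$ containing it. By (3.3), the geodesic followed by $\ell$ contains both $u$ and $e$. It therefore contains $f$. Since $\ell\cap\widetilde X_u=\tilde\omega$, the arc $\tilde\omega$ has an endpoint on $c_f$. Only two lifts of $\omega$ have an endpoint on $c_f$, and each meets $\tilde\delta\subset c'_e$ at most once.

Now collapse each boundary circle of $\widetilde X_u$ to a point, obtaining $\partial\widetilde V_1$. The arc $\tilde\delta$ becomes a lift of $\hat\delta$. The two lifts of $\omega$ become consecutive segments of a single lift of $\hat\omega$, joined at the point $c_f$. At the collapsed point, $\hat\delta$ and $\hat\omega$ either cross once or can be pulled apart locally.

Thus $m=\hat\delta$ and $w=\hat\omega$ satisfy the hypotheses of Lemma 3.2. Some $V_1$-meridian then meets the $W_1$-meridian $\hat\omega$ at most once, contradicting (SI). ∎

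*Proof of Theorem A.* Exchanging $V$ and $W$ shows that $G_B\setminus G_c$ maps $\{c\}\cup\mathcal Z_A$ into $\mathcal Z_B$. So a nonempty product of elements taken alternately from $G_A\setminus G_c$ and $G_B\setminus G_c$ sends $c$ into $\mathcal Z_A\cup\mathcal Z_B$. It follows that $G^+=G_A*_{G_c}G_B$ and that $\mathrm{Stab}_{G^+}(c)=G_c$.

If $\mathrm{Stab}_G(c)=G_c$, Lemma 3.1 gives $G=G^+$. Otherwise choose $s\in\mathrm{Stab}_G(c)\setminus G_c$. Then $sG_As^{-1}=G_B$, $s^2\in G_c$ and $s\notin G^+$. By Lemma 3.1, $[G:G^+]=2$. The surjection $G_A*_{G_c}\mathrm{Stab}_G(c)\to G$ carries the index two subgroup $G_A*_{G_c}sG_As^{-1}$ isomorphically onto $G^+$. Hence it is an isomorphism. ∎

## 4. Proof of Theorem B(1)

Assume $g_1,g_2\ge2$. We construct subgroups $G_A(r)\le G_A$, for $r\ge1$, with these properties:

- **(a)** each $G_A(r)$ contains $G_c$;
- **(b)** each $A$-twist lies in $G_A(r)$ for all sufficiently large $r$;
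- **(c)** each $G_A(r)$ is a proper subgroup of $G_A$.

This suffices. If $G$ were finitely generated, then $G^+$ would be too. By (a) and (b), we would have $G^+=\langle G_A(r),G_B\rangle$ for some $r$. But (a) and the normal form in the amalgam give $\langle G_A(r),G_B\rangle\cap G_A=G_A(r)$, contradicting (c).

**Construction.** Take the base point on $c$. View $V_1$ as the part of $V$ cut off by the summing sphere. Let $C$ be a regular neighbourhood of $\Sigma\cup V_1$ in $V$. This is a compression body with fundamental group
$$\Gamma=F_1*\pi_1\Sigma_2 .$$
Elements of $G_c$ extend over $C$. So do $A$-twists, since they are slides of discs in $C$. Thus $G_A$ acts on $\Gamma$ by outer automorphisms.

Put $R=\ker(\pi_1\Sigma_2\to F_2)$ and $J=\ker(\Gamma\to\Phi)$. The group $J$ is a free product of conjugates of $R$, one for each coset in $\Phi/F_2$. Hence
$$J^{ab}=\bigoplus_{u\in\Phi/F_2}L_u,\qquad L_u\cong R^{ab},$$
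and $\Phi$ permutes the summands as it permutes the cosets.

Regard these cosets as vertices of $T$, and let $u_i$ be the vertex fixed by $F_i$. Define
$$L(r)=\bigoplus_{d_T(u,u_1)\le r}L_u,\qquad \Gamma(r)=\{\,jx : j\in J,\ [j]\in L(r),\ x\in F_1\}.$$
Since $L(r)$ is $F_1$-invariant, $\Gamma(r)$ is a subgroup. Let $G_A(r)$ be the stabilizer in $G_A$ of its conjugacy class.

**Proof of (a).** An element of $G_c$ induces an automorphism of $\Gamma$ preserving $F_1$, $\pi_1\Sigma_2$ and $R$. It permutes the $L_u$ by an automorphism of $T$ fixing $u_1$. Hence it preserves $\Gamma(r)$.

**Proof of (b).** Let $\tau$ be the $A$-twist of $(a,b,\gamma)$. It is supported in a pair of pants bounded by $a,b,d$, which we may take to miss the base point. Capping $a$ turns this pair of pants into an annulus. On that annulus, $\tau$ is isotopic to the identity rel boundary, by an isotopy dragging the cap once around. Since $a$ bounds a disc in $C$, we obtain:

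> **(4.1)** In $\Gamma$, the twist $\tau$ fixes every based loop missing $a$. A loop crossing $a$ once acquires the detour $\gamma b^{\pm1}\gamma^{-1}$ at the crossing.

In particular $\tau$ fixes $\pi_1\Sigma_2$ pointwise. It also induces the identity on $\Phi$. So it sends each generator $w\rho w^{-1}$ of $J$, with $\rho\in R$, to a $J$-conjugate of itself. Thus it acts trivially on $J^{ab}$.

For a basis $x_1,\dots,x_{g_1}$ of $F_1$, write $\tau(x_i)=j_ix_i$ with $j_i\in J$. For large $r$ all the $[j_i]$ lie in $L(r)$, and then $\tau(\Gamma(r))=\Gamma(r)$.

**Proof of (c).** Choose complete meridian systems $a_1,\dots,a_{g_1}\subset X_1$ for $V_1$ and $b_1,\dots,b_{g_2}\subset X_2$ for $W_2$. Choose dual simple based loops $x_i\subset X_1$ and $y_i\subset X_2$. With suitable orientations, $x_2y_2$ is represented by a simple closed curve $\epsilon$ that misses $a_1\cup b_1$ and meets $a_2$ once. This is where we use $g_1,g_2\ge2$.

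The curve $\epsilon$ does not separate $\Sigma\setminus(a_1\cup b_1)$. So there is a bridge $\gamma$ from $a_1$ to $b_1$ crossing $\epsilon$ once. Let $\tau_n$ be the $A$-twist of $(a_1,b_1,t_\epsilon^n\gamma)$. By (4.1),
$$\tau_n(x_2)=x_2,\qquad \tau_n(x_1)=j_nx_1,\qquad j_n=w_nb_1^{\pm1}w_n^{-1}.$$
Here the image of $w_n$ in $\Phi$ is $w'(x_2y_2)^{\pm n}w''$, with $w',w''$ independent of $n$.

The curve $b_1$ is nonzero in $H_1(\Sigma_2)$, hence in $R^{ab}$. So $[j_n]$ is a nonzero element of $L_{w_nu_2}$. Since $x_2y_2$ acts hyperbolically on $T$, we have $d_T(u_1,w_nu_2)\to\infty$. Given $r$, choose $n$ with $[j_n]\notin L(r)$.

Suppose $\tau_n(\Gamma(r))=k\Gamma(r)k^{-1}$. The image of $k$ in $\Phi$ normalizes $F_1$, so it lies in $F_1$. As $F_1\le\Gamma(r)$, we may assume $k\in J$. The conditions $k^{-1}\tau_n(x_i)k\in\Gamma(r)$ for $i=2,1$ then read
$$(x_2-1)[k]\in L(r),\qquad [j_n]+(x_1-1)[k]\in L(r).$$
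The infinite group $\langle x_2\rangle$ acts freely on $\Phi/F_2$, and $[k]$ has finite support. So the first condition forces $[k]\in L(r)$. The second then gives $[j_n]\in L(r)$, a contradiction. Hence $\tau_n\notin G_A(r)$. ∎

## 5. Proof of Theorem B(2)

In this section $\Sigma_1$ is a genus one splitting of a lens space. Until the final proof, $S=\Sigma_2$ may be *any* splitting of genus $g\ge1$.

Up to isotopy there is a unique $V_1$-meridian $a\subset X_1$, and $G_A$ preserves it. Cut along $a$ and collapse the two new boundary circles to points $p,q$. This gives a homomorphism
$$G_A\to\mathrm{Mod}(S;\{p,q\})$$
whose kernel lies in $\langle t_a\rangle$. The curve $a$ has infinite order in $H_1(W)$ and nonzero algebraic intersection with the $W_1$-meridian. So no nontrivial power of $t_a$ extends over $W$. The homomorphism is therefore injective, and we identify $G_A$ with its image.

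The surface $X_1$ becomes a disc $\Delta\subset S$, a neighbourhood of an arc $\alpha$ from $p$ to $q$. Put
$$\mathcal B=\ker\big(\mathrm{Mod}(S;\{p,q\})\to\mathrm{Mod}(S)\big).$$
An $A$-twist pushes $p$ or $q$ along $\gamma b^{\pm1}\gamma^{-1}$, so it lies in $\mathcal B$.

Let $U$ be the stabilizer of $\Delta$, or equivalently of $\alpha$, in $\mathcal B$. It is generated by the pushes of $\Delta$ and the half twist $\beta$ in $\Delta$. The half twist comes from the elliptic involution of $\Sigma_1$. So $U$ is a finitely generated subgroup of $G_c$.

The next proposition is a variant of Scharlemann's theorem on motions of an unknotted arc in a handlebody [Sch]. Chen and Zou [CZ, §3] prove a related statement about shortening bridges. We give a direct proof.

**Proposition 5.1.** *There are $A$-twists $\tau_1,\dots,\tau_g$ such that $U'=\langle U,\tau_1,\dots,\tau_g\rangle$ contains every $A$-twist.*

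*Proof.* For an essential annulus $N\subset S$ containing $\Delta$ in its interior, let $\mathcal B(N)\le\mathcal B$ be the group of braids in $N$. The standard generators of this annular braid group are $\beta$ and a push of $p$ once around $N$, along a simple loop meeting $\alpha$ only at $p$. If the core of $N$ is a $W_2$-meridian, this push or its inverse is an $A$-twist. Choose the $\tau_i$ in this way for a complete meridian system $b_1,\dots,b_g$ of $W_2$.

Call an essential curve in $S$ *good* if $\mathcal B(N)\le U'$ for an annulus $N\supset\Delta$ whose core is isotopic to it. The choice of $N$ is irrelevant, because $U$ acts transitively on such annuli. The $b_i$ are good.

*Step 1: every $W_2$-meridian is good.* Suppose three essential curves bound a pair of pants, which we may assume contains $\Delta$. Choose three simple loops at $p$ around its boundary components, meeting each other and $\alpha$ only at $p$. Add the loop that runs along $\alpha$ and encircles $q$. Suitably ordered and oriented, the four loops have trivial product in $\pi_1(S\setminus\{q\},p)$. The push along the fourth is $\beta^{\pm2}$. So if two of the three curves are good, the third is good.

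Every meridian is obtained from the $b_i$ by repeating this band sum operation. For a meridian missing the $b_i$, this is clear in the planar surface $S\setminus\bigcup b_i$. In general, surger its disc along an outermost subdisc of the disc system. This writes it as a band sum of two meridians with fewer intersections, and we induct.

*Step 2: a sequence of arcs.* Let $\tau$ be an $A$-twist. Choose a curve $m\subset X_1$ meeting $a$ once; it gives the arc $\alpha$. Let $W^*$ be the handlebody bounded by $\Sigma$ with meridian system $m,b_1,\dots,b_g$, where the $b_i$ are taken in $X_2$. All $A$-twists and all elements of $U$ extend over $W^*$. Also $\pi_1W^*/\langle\!\langle a\rangle\!\rangle=\pi_1W_2$.

Both $m$ and $\tau m$ are $W^*$-meridians meeting $a$ once. They are joined by a sequence
$$m=m_0,m_1,\dots,m_k=\tau m$$
of such meridians, with consecutive terms disjoint. To see this, suppose that two such meridians bound discs $D,D'$ meeting in arcs. The disc $D'$ has at least two outermost subdiscs, so one of them misses $a$. Surger $D$ along it. One of the resulting discs meets $a$ once, misses $D$, and meets $D'$ in fewer arcs. Repeat.

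Each $m_j$ gives an arc $\alpha_j\subset S$ from $p$ to $q$.

*Step 3: $\alpha_j\in U'\alpha$ for all $j$.* We induct on $j$. Since $U'$ preserves $a$ and extends over $W^*$, we may translate by $U'$ and assume $\alpha_j=\alpha$. The simple closed curve $\alpha\cup\alpha_{j+1}$ is homotopic in $S$ to a band sum of $m_j$ and $m_{j+1}$ along a subarc of $a$. So it is trivial in $\pi_1W_2$.

If this curve is inessential in $S$, then $\alpha_{j+1}$ is isotopic to $\alpha$. Otherwise it is a meridian, and so it is good. Let $N$ be an annular neighbourhood of it containing $\Delta$. Any two arcs in the interior of $N$ are ambient isotopic in $N$. Hence an element of $\mathcal B(N)\le U'$ takes $\alpha$ to $\alpha_{j+1}$.

We conclude that $\tau\alpha=h\alpha$ for some $h\in U'$. Then $h^{-1}\tau\in\mathcal B$ preserves $\alpha$, so it lies in $U$. ∎

*Proof of Theorem B(2).* Apply Proposition 5.1, and its counterpart with $V$ and $W$ exchanged. This shows that $G^+$ is generated by $G_c$ and $2g_2$ eyeglass twists. The group $G(\Sigma_1)$ is finite, since it preserves two distinct slopes on a torus. If $G(\Sigma_2)$ is finitely generated, then so is $G_c$ by Lemma 2.1, and so is $G$ by Theorem A.

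Conversely, forgetting $p$ and $q$ gives a surjection $G_A\to G(\Sigma_2)$ that kills the $A$-twists and is the natural map on $G_c$. There is a similar map on $G_B$. By Theorem A they combine to a surjection $G^+\to G(\Sigma_2)$. So if $G$ is finitely generated, then so is $G(\Sigma_2)$. ∎

## 6. Proof of Theorem B(3)

Keep the notation of Section 5, and assume $g\ge2$ and $G(\Sigma_2)$ finite. We find infinitely many independent tori in the second homology of a finite index subgroup of $G_A$. The choice of commuting pairs is inspired by Day and Putman's abelian cycles in the Birman kernel for $\mathrm{Aut}(F_n)$ [DP].

**A fibre product.** By the Birman exact sequence, the subgroup $\mathcal P\le\mathcal B$ fixing $p$ and $q$ is the pure two-strand braid group of $S$. Since $G(\Sigma_2)$ is finite, $H=G_A\cap\mathcal P$ has finite index in $G_A$. Since $E_A\le\mathcal P$, we have $H=E_A\,(G_c\cap\mathcal P)$. Here $G_c\cap\mathcal P$ is the group of pushes of $\Delta$. It is isomorphic to the fundamental group of the unit tangent bundle of $S$. In particular $G_c$ is finitely presented.

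As before, let $F_2=\pi_1W_2$ and $R=\ker(\pi_1S\to F_2)$. Recording the paths of $p$ and $q$, based in $\Delta$, gives a homomorphism
$$\theta:\mathcal P\to\pi_1S\times\pi_1S .$$
Pushes of $\Delta$ map to the diagonal, and $A$-twists map into $R\times1$ or $1\times R$. Thus $\theta(H)$ lies in
$$Q=\{(s,t): s\equiv t \bmod R\},$$
which fits into an exact sequence $1\to R\times R\to Q\to F_2\to1$.

The group $R$ is free, being the fundamental group of the noncompact surface $\widetilde S=\partial\widetilde W_2$. So $H_2(R\times R)=H_1(\widetilde S)\otimes H_1(\widetilde S)$. Since $F_2$ is free, the Lyndon–Hochschild–Serre spectral sequence has only two nonzero columns. It gives an injection of coinvariants
$$\big(H_1(\widetilde S)\otimes H_1(\widetilde S)\big)_{F_2}\hookrightarrow H_2(Q). \tag{6.1}$$

**Tori in $H$.** Let $b_1,\dots,b_g\subset X_2$ be a complete meridian system for $W_2$. Choose an embedded arc $\eta_0\subset S$ that joins the two sides of $b_1$, contains $\alpha$, and has interior disjoint from the $b_i$. Choose a simple closed curve $\epsilon$ that meets each of $\eta_0$ and $b_2$ once, and misses $\Delta$ and the other $b_i$. For $n\ge1$ put $\eta_n=t_\epsilon^n\eta_0$.

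Removing the interior of $\alpha$ from $\eta_n$ leaves two disjoint bridges. They join opposite sides of $a$ to opposite sides of $b_1$. Their $A$-twists are supported in pairs of pants with disjoint interiors, so they commute. They therefore define a homomorphism $\mathbb Z^2\to H$ and a class $\zeta_n\in H_2(H)$.

Under $\theta$, one twist maps into $R\times1$ and the other into $1\times R$. So $\theta_*\zeta_n$ is the image under (6.1) of
$$\pm[\tilde b_n]\otimes[\tilde b'_n],$$
where $\tilde b_n,\tilde b'_n$ are the two lifts of $b_1$ joined by a lift of $\eta_n$.

**Independence.** The lifts of the $b_i$ correspond to the edges of the Cayley tree of $F_2$. Let $y$ and $x$ be the generators dual to $b_1$ and $b_2$. With suitable orientations, $\tilde b_n$ and $\tilde b'_n$ are the end edges of a path reading $yx^ny$.

For $k\ge1$, choose a closed curve in $S$ whose crossings with the $b_i$ spell $yx^k$. Its lifts to $\widetilde S$ form a locally finite, $F_2$-invariant family $\mathcal L_k$ of proper lines. There is one line for each translate of the axis of $yx^k$. The bilinear form
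$$\psi_k(\xi,\xi')=\sum_{\ell\in\mathcal L_k}(\xi\cdot\ell)(\xi'\cdot\ell)$$
on $H_1(\widetilde S)$ is $F_2$-invariant. So it defines a homomorphism on the left side of (6.1).

A path reading $yx^ny$ lies on exactly one of these axes if $k=n$, and on none otherwise. Hence
$$\psi_k([\tilde b_n],[\tilde b'_n])=\pm\delta_{kn}.$$
The classes $\zeta_n$ are therefore linearly independent, and $H_2(H;\mathbb Z)$ is not finitely generated. Thus neither $H$ nor $G_A$ is of type $FP_2$.

If an amalgam and its edge group are of type $FP_2$, then so are its vertex groups [Bi, Proposition 2.13]. Since $G_c$ is finitely presented, Theorem A shows that $G^+$ is not of type $FP_2$. As $G^+$ has finite index in $G$, neither is $G$. ∎

## 7. Proof of Theorem C

We may assume there are at least two summands. Build $M$ from a punctured 3-sphere $M_0$ by attaching the punctured irreducible summands and copies of $S^2\times I$. Do this compatibly with $\Sigma$. Then $Y=\Sigma\cap M_0$ is a planar surface cutting $M_0$ into two balls, and each $S^2\times I$ meets $\Sigma$ in an annulus.

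Let $\mathbf P$ be $\partial M_0$, keeping only one sphere from each parallel pair, and put $\mathbf c=\mathbf P\cap\Sigma$. By (SI), no stabilizing pair misses $\mathbf c$.

**A finitely generated subgroup.** The subgroup of $\mathrm{Stab}_G(\mathbf c)$ preserving every curve and side has finite index. As in Lemma 2.1, it is generated by $\mathrm{Mod}(Y)$ and the preimages of the groups $G(\Sigma_i)$ in the mapping class groups of the one-holed irreducible summands. All of these are finitely generated, so $\mathrm{Stab}_G(\mathbf c)$ is too.

Let $G'\le G$ be generated by:

1. $\mathrm{Stab}_G(\mathbf c)$;
2. the pushing groups of the essential curves of $\Sigma$ that lie in $Y$;
3. for each lens space summand $\Sigma_i$, the $A$-twists and $B$-twists of the decomposition $\Sigma=\Sigma_i\#(\text{the rest})$.

The curves in (2) are reducing curves, and they fall into finitely many $\mathrm{Mod}(Y)$-orbits. So (1) and (2) generate a finitely generated group. It contains the group $U$ of Section 5 for each lens space summand. By Proposition 5.1, finitely many of the twists in (3) then suffice. Hence $G'$ is finitely generated.

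**Eyeglass twists.** Consider an eyeglass whose lenses miss $\mathbf c$. If a lens is isotopic into $Y$, the twist lies in a group from (2). Otherwise each lens is a meridian of an irreducible summand. By (SI) these two summands are different, so one of them is a genus one lens space summand. The twist is then listed in (3). In both cases it lies in $G'$.

**Slides.** We use the generation theorem of César de Sá, proved in [Mc]. It says that the orientation-preserving mapping class group of $M$ is generated by homeomorphisms of summands, interchanges, spins and slides. The first three kinds preserve $\mathbf P$ up to isotopy. A slide is obtained by cutting along a sphere of $\mathbf P$, capping one side with a ball, and dragging that ball around a loop.

Such a loop can be homotoped into the capped Heegaard surface. So every slide is isotopic to the extension of an element of a pushing group from (2). Both framings of the loop occur, since a pushing group contains the Dehn twist about its curve.

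Let $g\in G$. Classes preserving $\mathbf P$ normalize the group generated by slides. So there is a product $s$ of slides for which $sg(\mathbf P)$ is isotopic to $\mathbf P$, and we may take $s\in G'$. Lemma 2.2 gives $sg\in G'$. Hence $G=G'$ is finitely generated. ∎
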